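\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\El}{\mathcal{E}\ell}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Preservers without type restrictions]{Preservers of Operator Commutativity without Type Restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B49; 46L70; 17C65; 17C10; 16R60.}
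\keywords{Preservers; Jordan algebras; JB$^*$-algebras; associating traces; operator commutativity.}

\begin{abstract}
Escolano, Peralta and Villena proved that a linear bijection preserving operator commutativity in both directions between JBW$^*$-algebras without summands of type $I_1$ and $I_2$ has the form $\Phi=z_0\circ J+\beta$, with $z_0$ central and invertible, $J$ a Jordan isomorphism and $\beta$ centre-valued. We remove all the hypotheses on the algebras, and linearity as well. An additive bijection preserving operator commutativity in both directions between arbitrary JB$^*$-algebras has this form on the largest ideal without one-dimensional or spin representations, with $z_0$ in the centroid of the corresponding ideal of the target. For arbitrary JBW$^*$-algebras we determine all such bijections.

We also treat surjections $\Phi:\fM\to\fJ$ for which it is only known that $\Phi(x^2)$ and $\Phi(x)$ operator commute. The linear ones are characterized for arbitrary JB$^*$-algebras. The additive ones are shown to be standard whenever $\fM$ is a unital Jordan algebra of characteristic zero without quadratic quotients, and $\fJ$ is either an arbitrary JB$^*$-algebra or a unital non-degenerate Jordan algebra without associative quotients. This also extends a recent theorem of Bre\v{s}ar, Escolano, Peralta and Villena on Banach algebras.
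\end{abstract}

\maketitle

\section{Introduction}

Two bounded observables of a quantum system are compatible when the operators representing them commute. If observables are modelled on a Jordan algebra $\fJ$, compatibility becomes \emph{operator commutativity}: $a$ and $b$ operator commute if the associator $[a,c,b]=(a\circ c)\circ b-a\circ(c\circ b)$ vanishes for all $c\in\fJ$. One would like to know to what extent this relation determines the product. The expected answer is that a map $\Phi:\fM\to\fJ$ preserving it has the \emph{standard form}
\begin{equation}\label{standard}
\Phi(x)=z_0\circ J(x)+\beta(x),
\end{equation}
where $J$ is a Jordan homomorphism, $z_0$ is central and invertible, and $\beta$ is centre-valued.\smallskip

M. Bre\v{s}ar and C.R. Miers \cite{BrMi} obtained \eqref{standard} for additive bijections preserving commutativity in both directions between von Neumann algebras without summands of type $I_1$ and $I_2$. Semiprime rings were studied by R. Banning and M. Mathieu \cite{BaMa}. In the Jordan setting, Bre\v{s}ar, D. Eremita and A.R. Villena \cite[Theorem 5.3]{BEV} dealt with linear bijections between non-quadratic, unital, centrally closed, prime non-degenerate algebras, assuming only that
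\begin{equation}\label{weak}
[\Phi(x^2),\fJ,\Phi(x)]=0\quad\hbox{for all }x\in\fM .
\end{equation}
By the Jordan identity, every preserver of operator commutativity satisfies \eqref{weak}. Our starting point is the theorem of G.M. Escolano, A.M. Peralta and Villena \cite[Theorem 8.6]{EPV}: if $\fM$ and $\fJ$ are JBW$^*$-algebras without summands of type $I_1$ and $I_2$, every linear bijection preserving operator commutativity in both directions is standard, with $J$ an isomorphism. The closest later result is associative. Bre\v{s}ar, Escolano, Peralta and Villena \cite[Theorem 2.7]{BEPV} proved that an additive surjection $\Phi:A\to B$ between unital complex Banach algebras, such that $\Phi(x^2)$ commutes with $\Phi(x)$, is standard, provided that $B$ is semisimple and neither algebra has $\CC$ or $M_2(\CC)$ as a quotient.\smallskip

Our first result contains the last two theorems. Let $\fM$ be a unital Jordan algebra without quadratic quotients, for instance a JBW$^*$-algebra without summands of type $I_1$ and $I_2$. We prove that every \emph{additive surjection} $\Phi:\fM\to\fJ$ satisfying \eqref{weak} is standard if $\fJ$ is unital, non-degenerate and has no associative quotients (Theorem~\ref{t algebraic}). No norm is involved, and spin quotients of $\fJ$ need not be excluded. If $\fJ$ is a JB$^*$-algebra, nothing has to be assumed about it: it splits into an associative summand and a unital summand on which $\Phi$ is standard (Theorem~\ref{t JB target}).\smallskip

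Our main aim is to dispense with hypotheses on the domain too. For a JB$^*$-algebra $\fJ$, unital or not, let $K(\fJ)$ be the intersection of the kernels of its representations onto $\CC$ and onto spin factors. In a JBW$^*$-algebra this is the complement of the summands of type $I_1$ and $I_2$. Let $\fM$ and $\fJ$ be \emph{arbitrary} JB$^*$-algebras. We show in Theorem~\ref{t linear} that a linear surjection $\Phi:\fM\to\fJ$ preserves operator commutativity if, and only if, it satisfies \eqref{weak}. We characterize these maps, and we prove that they are standard on $K(\fM)$. In Theorem~\ref{t additive} we prove that every additive bijection preserving operator commutativity in both directions satisfies
$$\Phi(x)=z_0J(x)+\beta(x)\quad\hbox{for all }x\in K(\fM),$$
where $J$ is a Jordan ring isomorphism from $K(\fM)$ onto $K(\fJ)$, $z_0$ is invertible in the centroid of $K(\fJ)$, and $\beta$ takes values in the centre of $\fJ$. Finally, Theorem~\ref{t JBW} lists all such bijections between arbitrary JBW$^*$-algebras. The examples in Remarks~\ref{r optimal 1} and \ref{r optimal 2} show that the remaining restrictions are needed, with one exception: we do not know whether non-degeneracy can be dropped from Theorem~\ref{t algebraic}. It is automatic for JB$^*$-algebras.\smallskip

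As in \cite{BEV,EPV}, the route passes through associating traces and elementary operators. Section~\ref{s prime} treats prime algebras. Section~\ref{s algebraic} glues the prime quotients by a Jordan variant of the method of \cite{BEPV}, where the unit is expressed through the values of a polynomial. That method is not available when quadratic quotients are present or the unit is missing. In Sections~\ref{s target} and \ref{s arbitrary} we replace it by uniform boundedness arguments, and by showing that a representation in which the standard form breaks down comes from a spin representation of the domain.

\subsection{Background}

All algebras are over fields of characteristic zero. Unless linearity is mentioned they are regarded as $\QQ$-algebras, so a \emph{homomorphism} is an additive map preserving the product. We write $M_a$ for multiplication by $a$, $U_a=2M_a^2-M_{a^2}$, and $Z(\fJ)$ for the centre. An associator with a central entry is zero, and central factors can be moved through products and associators. In a unital algebra over a specified field $C$, the notation $a\equiv b$ means $a-b\in C\unit$. The Jordan algebra of symmetric $n\times n$ matrices over $C$ is denoted by $S_n(C)$.

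An \emph{associative quotient} of a unital Jordan algebra is a quotient which is a field. A \emph{quadratic quotient} is a simple quotient $S$ such that $\unit,u,u^2$ are linearly dependent over the field $Z(S)$ for every $u\in S$. Thus associative quotients are quadratic.\smallskip

A Jordan algebra is \emph{non-degenerate} if $U_a=0$ implies $a=0$. Simple unital Jordan algebras, JB-algebras, JB$^*$-algebras and semisimple Jordan--Banach algebras are non-degenerate. Every non-degenerate Jordan algebra is a subdirect product of prime non-degenerate ones \cite{Th}. By Zel'manov's prime theorem \cite{Ze,MZ}, a prime non-degenerate Jordan algebra $S$ satisfies one of the following.
\begin{enumerate}[(Z1)]
\item $S$ is a central order in a simple algebra which is either $27$-dimensional exceptional or the Jordan algebra of a non-degenerate symmetric bilinear form.
\item There is a prime associative algebra $A$ such that $A^+\subseteq S\subseteq Q_s(A)^+$, or $A$ has an involution and $H(A,*)\subseteq S\subseteq H(Q_s(A),*)$.
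\end{enumerate}
Here $Q_s(A)$ is the symmetric Martindale algebra of quotients, $A^+$ is $A$ with its Jordan product, and $H(\cdot,*)$ denotes the symmetric elements.

\subsection{Representations of JB$^*$-algebras}

By a \emph{representation} of a JB$^*$-algebra $\fJ$ we mean a Jordan $^*$-homomorphism $\pi:\fJ\to N_\pi$ with weak$^*$-dense range in a JBW$^*$-factor of type I. We need the following standard facts (see \cite{AS,CR,HOS}, and \cite[Corollary 3.3]{BF} for (R3)).
\begin{enumerate}[(R1)]
\item Every closed ideal of $\fJ$ is an intersection of kernels of representations. The representations of a closed ideal are the non-zero restrictions of those of $\fJ$.
\item Either $N_\pi$ is $\CC$ or a spin factor, in which case $\pi$ is onto and is called \emph{quadratic}, or $N_\pi$ contains a $^*$-subalgebra isomorphic to $S_3(\CC)$. Every spin factor contains $S_2(\CC)$.
\item The image under $\pi$ of the unit ball of $\fJ$ is weak$^*$-dense in the unit ball of $N_\pi$.
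\item A unital JB$^*$-algebra of dimension at least $3$ in which $\unit,u,u^2$ are always linearly dependent is a spin factor. Spin factors are simple, and two of their elements operator commute exactly when they are linearly dependent modulo $\CC\unit$.
\end{enumerate}
The product of $N_\pi$ is separately weak$^*$-continuous. Hence $\pi(\fJ)$ and $N_\pi$ satisfy the same polynomial identities, and operator commutativity and centrality can be tested in any separating family of representations. Also, (R3) and the weak$^*$ lower semicontinuity of the norm give the following.
\begin{enumerate}[(R5)]
\item A multilinear Jordan polynomial has the same norm on $\pi(\fJ)$ as on $N_\pi$. If $Y$ is a finite-dimensional proper subspace of $N_\pi$, the seminorm $u\mapsto\dist(\pi(u),Y)$ has norm one on $\fJ$.
\end{enumerate}

The ideal $K(\fJ)$ is the intersection of the kernels of all quadratic representations, and equals $\fJ$ if there are none. By (R1), it has no quadratic representations itself.

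A JBW$^*$-algebra decomposes as $\fJ=\fJ_1\oplus\fJ_2\oplus\fJ_3$, where $\fJ_1$ and $\fJ_2$ are of type $I_1$ and $I_2$, and $\fJ_3$ has no summands of these types. By \cite[Propositions 2.3 and 2.4]{EPV}, $\fJ_3$ has no quadratic quotients and $\fJ_2$ has no associative ones. By \cite{St}, $\fJ_2=Z(\fJ_2)\oplus V$, where $V$ is a self-adjoint $Z(\fJ_2)$-submodule with $V\circ V\subseteq Z(\fJ_2)$. It follows that $K(\fJ)=\fJ_3$.

\section{Elementary operators and associating traces on prime algebras}\label{s prime}

An \emph{elementary operator} on $\fJ$ is an element of the algebra generated by the identity and the operators $M_a$. For unital $\fJ$, let $\El_0(\fJ)$ be the set of those annihilating $\unit$. It contains the operators $[\cdot,c,d]$, which we also use in non-unital algebras. For such operators $E$ and $F$ put
$$W_{E,F}(u,v)=E(u)\circ F(v)-E(v)\circ F(u).$$
This map is alternating, is bilinear over the centre, and vanishes if one argument is central. We set
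$$w(u;c_1,c_2,c_3,c_4)=W_{E,F}(u^2,u),\quad\hbox{where }E=[\cdot,c_1,c_2],\ F=[\cdot,c_3,c_4].$$
The polynomial $w$ is unchanged when central elements are added to its arguments, and it vanishes on quadratic algebras. With matrix units $e_{ij}$ and $s_{ij}=e_{ij}+e_{ji}$ we have $[\sum_i\xi_ie_{ii},e_{11},s_{1j}]=\frac14(\xi_1-\xi_j)s_{1j}$ for $j\neq1$. Therefore
\begin{equation}\label{nonzero}
[e_{11},e_{11},s_{12}]^2\ne0,\qquad w(e_{22}-e_{33};e_{11},s_{12},e_{11},s_{13})=-\tfrac1{16}s_{23}\neq0
\end{equation}
in $S_2(\CC)$ and $S_3(\CC)$, respectively.

\begin{lemma}\label{l ideals}
Let $\fJ$ be a unital Jordan algebra.
\begin{enumerate}[\rm(i)]
\item If $\fJ$ has no associative quotients, it is generated as an ideal by its associators, and also by the elements $E(u)^2$ with $u\in\fJ$, $E\in\El_0(\fJ)$. Moreover, $0$ is the only central element $c$ with $c\circ\fJ\subseteq Z(\fJ)$.
\item $\fJ$ has no quadratic quotients if, and only if, it is generated as an ideal by the elements $W_{E,F}(u^2,u)$ with $u\in\fJ$, $E,F\in\El_0(\fJ)$.
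\end{enumerate}
\end{lemma}

\begin{proof}
A set generates $\fJ$ as an ideal when it has non-zero image in every simple quotient $S$. Now $S$ is a simple module over its algebra of elementary operators, with commutant $Z(S)$, so Jacobson's density theorem applies. If $u\notin Z(S)$, there is $E\in\El_0(S)$ with $E(u)=\unit$. If $\unit,u,u^2$ are independent over $Z(S)$, there are $E,F\in\El_0(S)$ with $E(u^2)=F(u)=\unit$ and $E(u)=0$, so that $W_{E,F}(u^2,u)=\unit$. Each $E\in\El_0(S)$ lifts to $\El_0(\fJ)$: take any elementary lifting $E'$ and subtract $M_{E'(\unit)}$. This proves the assertions on generation. If $c$ is as in (i), then $c\circ[x,y,z]=[c\circ x,y,z]=0$. So the annihilator of $c$ is an ideal containing all associators, and $c=0$.
\end{proof}

The next proposition is a version of the description of associating traces in \cite{BEV}. We need it for maps defined on an auxiliary space and merely biadditive, so we give a proof. The argument in Case~1 follows the classical idea, going back to Kostant \cite{Ko}, of exploiting the codimension of the set of non-regular elements. For matrix algebras compare \cite{BS}.

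\begin{proposition}\label{p prime}
Let $S$ be a prime non-degenerate Jordan algebra over a field $\mathbb K$, and suppose that $S$ is not associative. There are a field $C\supseteq\mathbb K$ and a unital Jordan $C$-algebra $\hS$, containing $S$ as a $\mathbb K$-subalgebra, with $Z(S)\subseteq C\unit$ and with the following property. Let $X$ be a vector space over $\QQ$, let $\phi:X\to S$ be an additive surjection, and let $B:X\times X\to S$ be symmetric and biadditive, with $[B(x,x),S,\phi(x)]=0$ for all $x$. Then there are $\lambda\in C$ and an additive map $\tau:X\to C$ such that
\begin{equation}\label{trace}
B(x,y)\equiv\lambda\,\phi(x)\circ\phi(y)+\tau(x)\phi(y)+\tau(y)\phi(x)\qquad(x,y\in X).
\end{equation}
Say that $S$ has \emph{degree two} if $\unit,u,u^2$ are $C$-dependent for all $u\in S$. In that case we can, and always shall, take $\lambda=0$. With this convention $\lambda$ and $\tau$ are unique.
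\end{proposition}

\begin{proof}
\emph{Case 1: $S$ satisfies \emph{(Z1)}, or \emph{(Z2)} with $A$ a PI-algebra.} In the latter situation, Posner's theorem \cite{Ro} shows that $Q_s(A)$ is a finite-dimensional central simple algebra obtained by inverting central elements of $A$, which can be taken symmetric if there is an involution. After extending scalars, we thus find in either situation an algebraically closed field $C$ and a simple unital $C$-algebra $\hS$, spanned by $S$, which is finite-dimensional or the algebra of a non-degenerate form. In particular $Z(S)\subseteq C\unit$.

Let $n\ge2$ be the degree of $\hS$. By linearization, $S$ has degree two only if $n=2$. The algebra $\hS$ contains $S_n(C)$ as a unital subalgebra. Outside the zero set of a non-zero polynomial function (the discriminant), its elements are \emph{regular}: they have the form $u=\sum_{i=1}^n\xi_ie_i$, with distinct $\xi_i$ and non-zero orthogonal idempotents $e_i$ such that $\sum e_i=\unit$ and $U_{e_i}\hS=Ce_i$ (see \cite[Chapters V and VI]{Ja}). Suppose that $b$ operator commutes with such a $u$, and let $b_{ij}$ be its Peirce components. Then
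$$0=[b,e_i,u]=\tfrac14\sum_{j\ne i}(\xi_j-\xi_i)b_{ij}.$$
Hence $b\in\sum_i Ce_i=\operatorname{span}\{\unit,u,\dots,u^{n-1}\}$.

Extend $\phi$ and $B$ by $C$-linearity to $X_C=C\otimes_\QQ X$, so that $\phi(X_C)=\hS$. The hypothesis on $B$ is equivalent to its full linearization, and therefore persists. The algebra $S_n(C)$ is isomorphic to the algebra of matrices which are symmetric about the antidiagonal. The latter contains the shift $e=\sum_i e_{i,i+1}$ and its transpose $f$. If $(s,t)\ne(0,0)$, the first or the last basis vector is cyclic for $se+tf$. So there is a two-dimensional subspace $X_0\subseteq X_C$ such that $\unit,\phi(x),\dots,\phi(x)^{n-1}$ are independent for \emph{every} non-zero $x\in X_0$.

Let $Y\supseteq X_0$ be a finite-dimensional subspace of $X_C$ containing an element with regular image. On a dense open subset of $Y$ we have
\begin{equation}\label{rational}
B(x,x)=\sum_{i=0}^{n-1}a_i(x)\phi(x)^i,
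\end{equation}
with uniquely determined rational functions $a_i$, homogeneous of degree $2-i$. By Cramer's rule, the reduced denominator of $a_i$ divides every $n\times n$ minor of the coordinate matrix of $\unit,\phi(x),\dots,\phi(x)^{n-1}$. This denominator is homogeneous. If it were not constant, it would vanish at a non-zero point of $X_0$, and so would all the minors, which is impossible. Thus the $a_i$ are polynomials and \eqref{rational} holds throughout $Y$. It follows that $a_i=0$ for $i>2$, that $a_2$ is constant, and that $a_1$ is linear. By uniqueness these functions are compatible as $Y$ increases. Polarization gives \eqref{trace}, with $\tau=a_1/2$ and $\lambda=a_2$, or $\lambda=0$ if $n=2$.\smallskip

\emph{Case 2: $S$ satisfies \emph{(Z2)} and $A$ is not a PI-algebra.} Let $Q$ be the maximal left algebra of quotients of $A$, let $C$ be its centre, and put $\hS=Q^+$. In this proof $[a,b]=ab-ba$. The algebra $S$ does not have degree two. Otherwise it would satisfy $[[u^2,v],[u,v]]=0$, and $A$ would be a PI-algebra (by Amitsur's theorem \cite{Ro} in the case with involution).

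By \cite[Corollaries 3.5, 5.12 and 5.18]{BCM}, every subset of $Q$ containing $A$ or $H(A,*)$ is $d$-free for all $d$, and this applies to $S$. It is immediate from the definition of $2$-freeness that $[a,S]\subseteq C$ implies $a\in C$. Since $4[a,s,b]=[s,[a,b]]$, operator commuting elements of $S$ have their commutator in $C$, and consequently $Z(S)\subseteq C$. Linearizing $[B(x,x),\phi(x)]\in C$ we get
$$[B(x,y),\phi(z)]+[B(y,z),\phi(x)]+[B(z,x),\phi(y)]\in C .$$
When the range of $\phi$ is $4$-free, \cite[Theorem 4.13]{BCM} says that any solution of this identity is a quasi-polynomial, that is,
$$B(x,y)\equiv\lambda_1\phi(x)\phi(y)+\lambda_2\phi(y)\phi(x)+\mu_1(x)\phi(y)+\mu_2(y)\phi(x)$$
for some $\lambda_i\in C$ and $\mu_i:X\to C$. Symmetrization yields \eqref{trace}. Biadditivity of $B$ gives $(\tau(x+x')-\tau(x)-\tau(x'))S\subseteq C$, so $\tau$ is additive.\smallskip

For uniqueness, suppose that the right-hand side of \eqref{trace} always lies in $C\unit$. If $S$ does not have degree two, a suitable choice of $x=y$ gives $\lambda=0$. As $S$ is not associative, for each $x$ there is $y$ with $\phi(y)\notin C\unit+C\phi(x)$. Hence $\tau(x)=0$.
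\end{proof}

The following consequence corresponds to the description of associating maps in \cite{BCV}.

\begin{corollary}\label{c linear}
With $S$, $X$ and $\phi$ as above, let $T:X\to S$ be additive and satisfy $[T(x),S,\phi(x)]=0$ for all $x$. Then there is a unique $\gamma\in C$ with $T(x)\equiv\gamma\phi(x)$ for all $x$.
\end{corollary}

\begin{proof}
Apply the proposition on $X\oplus\QQ$ to $(x,s)\mapsto\phi(x)$ and $B((x,s),(y,t))=tT(x)+sT(y)$. Then evaluate \eqref{trace} at $(x,0)$ and $(0,1)$.
\end{proof}

The coefficients can be recovered by means of elementary operators $E,F$ annihilating $\unit$. Writing $R(x,y)=B(x,y)-\lambda\phi(x)\circ\phi(y)$, we have
\begin{align}
\lambda\,W_{E,F}(\phi(x)^2,\phi(x))&=W_{E,F}(B(x,x),\phi(x)),\label{rec lambda}\\
\tau(x)\,E(\phi(y))^2&=E(R(x,y))\circ E(\phi(y))-\tfrac12E(R(y,y))\circ E(\phi(x)),\label{rec tau}\\
\gamma\,E(\phi(x))&=E(T(x)).\label{rec gamma}
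\end{align}

We shall apply \eqref{trace} to $B(x,y)=\phi(x\circ y)$, with $X$ a Jordan algebra. The cases $\lambda\neq0$ and $\lambda=0$ are the subject of the next two lemmas. The computation in the first one comes from \cite{BEV} (see also the fourth step in the proof of \cite[Theorem 8.6]{EPV}).

\begin{lemma}\label{l hom}
Let $\fM$ be a Jordan algebra, $\hS$ a unital Jordan $C$-algebra, and $\phi:\fM\to\hS$ an additive map such that \eqref{trace} holds for $B(x,y)=\phi(x\circ y)$, with $\lambda\ne0$ and $\tau$ additive. Suppose that $\unit,\phi(a),\phi(a)^2$ are independent for some $a$. Then $J=\lambda\phi+\tau\unit$ is a homomorphism.
\end{lemma}

\begin{proof}
By \eqref{trace}, $J(x\circ y)=J(x)\circ J(y)+\varepsilon(x,y)\unit$ for a symmetric biadditive $C$-valued map $\varepsilon$. Expanding $J((x^2\circ y)\circ x)=J(x^2\circ(y\circ x))$ and using the Jordan identity in $\hS$, we find
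$$\varepsilon(x^2,y)J(x)\equiv\varepsilon(x,y)J(x)^2 .$$
So $\varepsilon(x,y)=0$ whenever $\unit,\phi(x),\phi(x)^2$ are independent. For arbitrary $x$, the element $x+ta$ has this property for all but finitely many $t\in\QQ$. Hence $\varepsilon=0$.
\end{proof}

\begin{lemma}\label{l quadratic}
Let $\fM$ be a Jordan algebra and $U$ a vector space over a field $C$. Let $f:\fM\to U$ and $\tau:\fM\to C$ be additive maps with
$$f(x\circ y)=\tau(x)f(y)+\tau(y)f(x)\qquad(x,y\in\fM),$$
and suppose that $f(\fM)$ spans a subspace of dimension at least $2$. Put $g(x,y)=\tau(x\circ y)-\tau(x)\tau(y)$. Let $V$ be the $C$-span of the functions $g(x,\cdot)$, with the symmetric bilinear form determined by $\langle g(x,\cdot),g(y,\cdot)\rangle=g(x,y)$. Then
$$\theta(x)=\tau(x)\unit+g(x,\cdot)$$
is a homomorphism from $\fM$ into the Jordan algebra $C\unit\oplus V$ of this form. If $\fM$ is unital, it has a quadratic quotient.
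\end{lemma}

\begin{proof}
The form is well defined because $g$ is symmetric. Applying $f$ to the Jordan identity gives
$$\bigl(g(x^2,y)-2\tau(x)g(x,y)\bigr)f(x)=0 .$$
Choose $a$ with $f(a)\ne0$. Since $f(x+ta)\neq0$ for all but at most one $t\in\QQ$, the first factor vanishes identically. Thus $\theta(x^2)=(\tau(x)^2+g(x,x))\unit+2\tau(x)g(x,\cdot)=\theta(x)^2$.

If $\fM$ is unital, then $f(x)=\tau(\unit)f(x)+\tau(x)f(\unit)$. Taking $f(x)\notin Cf(\unit)$ we get $\tau(\unit)=1$, and so $\theta(\unit)=\unit$. The proper ideal $\ker\theta$ contains all the elements $W_{E,F}(x^2,x)$, and Lemma~\ref{l ideals}(ii) applies.
\end{proof}

\section{Preservers onto non-degenerate Jordan algebras}\label{s algebraic}

We first describe associating maps and traces globally. For JBW$^*$-algebras and linear or bilinear maps see \cite[Theorems 6.6 and 7.5]{EPV}.

\begin{theorem}\label{t traces}
Let $\fJ$ be a unital non-degenerate Jordan algebra without associative quotients, $X$ a vector space over $\QQ$, and $\phi:X\to\fJ$ an additive surjection.
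\begin{enumerate}[\rm(i)]
\item If $T:X\to\fJ$ is additive and $[T(x),\fJ,\phi(x)]=0$ for all $x$, there is a unique $\gamma\in Z(\fJ)$ such that $T-\gamma\circ\phi$ is centre-valued.
\item Suppose that $\fJ$ has no quadratic quotients. If $B:X\times X\to\fJ$ is symmetric and biadditive, and $[B(x,x),\fJ,\phi(x)]=0$ for all $x$, there are a unique $\lambda\in Z(\fJ)$ and a unique additive map $\tau:X\to Z(\fJ)$ such that \eqref{trace} holds modulo $Z(\fJ)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P$ run through the proper ideals with $S_P=\fJ/P$ prime and non-degenerate. These include all maximal ideals, and no $S_P$ is associative. With the notation of Proposition~\ref{p prime}, embed $\fJ$ in $\prod_P\hS_P$ and put $\mathcal C=\prod_PC_P$. Then $\fJ\cap\mathcal C\unit=Z(\fJ)$. For $\delta\in\mathcal C$ the set
$$I(\delta)=\{u\in\fJ:\delta u\in\fJ\}$$
is an ideal of $\fJ$, and $I(\delta)=\fJ$ implies $\delta\unit\in Z(\fJ)$.

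Corollary~\ref{c linear} and Proposition~\ref{p prime}, applied in each $S_P$, produce $\gamma,\lambda\in\mathcal C$ and $\tau:X\to\mathcal C$. By \eqref{rec gamma} and Lemma~\ref{l ideals}(i), $I(\gamma)=\fJ$. In case (ii), \eqref{rec lambda} and Lemma~\ref{l ideals}(ii) give $I(\lambda)=\fJ$. Then $R$ takes values in $\fJ$, and \eqref{rec tau} gives $I(\tau(x))=\fJ$ for every $x$. The remainders lie in $\fJ\cap\mathcal C\unit=Z(\fJ)$. Uniqueness holds in each $S_P$, because in case (ii) no $S_P$ has degree two, by Lemma~\ref{l ideals}(ii).
\end{proof}

\begin{theorem}\label{t algebraic}
Let $\fM$ be a unital Jordan algebra without quadratic quotients, and let $\fJ$ be a unital non-degenerate Jordan algebra without associative quotients. Let $\Phi:\fM\to\fJ$ be an additive surjection satisfying \eqref{weak}. Then there are a unique invertible $z_0\in Z(\fJ)$, a unique surjective homomorphism $J:\fM\to\fJ$ and a unique additive map $\beta:\fM\to Z(\fJ)$ such that
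$$\Phi(x)=z_0\circ J(x)+\beta(x)\quad\hbox{for all }x\in\fM .$$
In particular, $\Phi$ preserves operator commutativity. It does so in both directions if, and only if, $J$ is injective. If $\fM$, $\fJ$ and $\Phi$ are linear over some field, so are $J$ and $\beta$.
\end{theorem}

\begin{proof}
Keep the notation of the previous proof, with $\phi=\Phi$ and $B(x,y)=\Phi(x\circ y)$. If some $\lambda_P$ were zero, Lemma~\ref{l quadratic} would apply to the induced map $\fM\to\hS_P/C_P\unit$, and $\fM$ would have a quadratic quotient. So $\lambda_P\ne0$, and $S_P$ does not have degree two, for every $P$. In particular $\fJ$ has no quadratic quotients.

By Theorem~\ref{t traces}(ii), $\lambda$ and $\tau(x)$ belong to $Z(\fJ)$. As $\lambda$ lies in no maximal ideal, it is invertible. By Lemma~\ref{l hom}, $J=\lambda\circ\Phi+\tau$ is a homomorphism, and we put $z_0=\lambda^{-1}$ and $\beta=-z_0\circ\tau$.

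The subalgebra $A=J(\fM)$ satisfies $A+Z(\fJ)=\fJ$, so it contains all associators of $\fJ$. By Lemma~\ref{l ideals}(i), $\fJ$ is spanned by elements $M_{a_1}\cdots M_{a_r}[u,v,v']$. Write each $a_i$ as the sum of an element of $A$ and a central element, expand, and move the central factors into $u$. Every resulting term belongs to $A$. Thus $J$ is onto.

Conversely, any standard decomposition of $\Phi$ gives \eqref{trace} modulo the centre, with $\lambda=z_0^{-1}$ and $\tau=-z_0^{-1}\circ\beta$. So uniqueness follows from Theorem~\ref{t traces}(ii).

The elements $\Phi(x),\Phi(y)$ operator commute if, and only if, $J(x),J(y)$ do. Hence $\Phi$ preserves operator commutativity, and it does so in both directions when $J$ is injective. If it does so in both directions, then $\ker J$ is an ideal contained in $Z(\fM)$, and it is zero by Lemma~\ref{l ideals}(i). Finally, if $\Phi$ is linear and $\zeta$ is a scalar, \eqref{trace} shows that $(\tau(\zeta x)-\zeta\tau(x))\circ\fJ\subseteq Z(\fJ)$. So $\tau$ is linear, by the same lemma.
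\end{proof}

Theorem~\ref{t algebraic} contains \cite[Theorems 8.6 and 8.9]{EPV}, on JBW$^*$- and JBW-algebras. The following consequence contains \cite[Theorem 2.7]{BEPV}. It needs no norm, replaces semisimplicity by semiprimeness, and does not exclude $M_2(\CC)$ as a quotient of the target.

\begin{corollary}\label{c associative}
Let $A$ and $B$ be unital associative algebras. Suppose that no simple quotient of $A$ has dimension at most $4$ over its centre, and that $B$ is semiprime and has no non-zero commutative quotients. Let $\Phi:A\to B$ be an additive surjection such that $\Phi(x^2)\Phi(x)-\Phi(x)\Phi(x^2)$ is central for all $x$. Then $\Phi$ has the form \eqref{standard} with $J$ onto, and there is a central idempotent $e\in B$ such that $eJ$ is multiplicative and $(\unit-e)J$ is anti-multiplicative.
\end{corollary}

\begin{proof}
We use three theorems of Herstein \cite{He}. The largest associative ideal $I_0$ inside a Jordan ideal $I$ contains $I\circ I$. A simple algebra is simple as a Jordan algebra. A Jordan homomorphism onto a prime algebra is multiplicative or anti-multiplicative.

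Let $I$ be a maximal ideal of $A^+$, and $M\supseteq I_0$ a maximal ideal of $A$. The image of $I$ in $(A/M)^+$ is an ideal with zero product, so $I\subseteq M$ and $I=M$. Hence the simple quotients of $A^+$ are the algebras $(A/M)^+$, and similarly for $B$. Such an algebra is quadratic only if $A/M$ has dimension at most $4$ over its centre, and associative only if $A/M$ is commutative. Also $B^+$ is non-degenerate and has the same centre as $B$. So Theorem~\ref{t algebraic} applies.

Embed $B$ in the product of its prime quotients $B/P$. Let $e_P$ be $1$ or $0$ according as $J$ is multiplicative or anti-multiplicative modulo $P$. Then $e\,(J(x)J(y)-J(y)J(x))=J(xy)-J(y)J(x)\in B$. The ideal $\{b\in B:eb\in B\}$ contains all commutators, so it contains $\unit$.
\end{proof}

\begin{remark}\label{r optimal 1}
Neither condition on quotients can be omitted. By (R4), every unital linear bijection from the nine-dimensional spin factor onto $M_3(\CC)$ preserves operator commutativity, and none is standard. For the target, let $\mathcal D$ be the disc algebra, $\fM=M_3(\mathcal D)$ and $\fJ=\{f\in\fM:f(0)\in\CC\unit\}$. With $t_f=\frac13\operatorname{tr}f$, the formula
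$$\Phi(f)(\zeta)=\zeta\,\bigl(f(\zeta)-t_f(\zeta)\unit\bigr)+t_f(\zeta)\unit$$
defines a linear bijection $\fM\to\fJ$ preserving operator commutativity in both directions. However, no homomorphism maps $\fM$ onto $\fJ$, because $\fJ$ has $\CC$ as a quotient. We shall now see that this phenomenon does not occur when $\fJ$ is a JB$^*$-algebra.
\end{remark}

\section{Preservers onto arbitrary JB$^*$-algebras}\label{s target}

In this section $\fJ$ is an arbitrary JB$^*$-algebra and $K=K(\fJ)$. We begin by identifying the scalars which appear in a representation.

\begin{lemma}\label{l complex}
Let $\pi$ be a representation of $\fJ$ with $\dim N_\pi>1$. Then Proposition~\ref{p prime} and Corollary~\ref{c linear} apply to $S=\pi(\fJ)$ with $\mathbb K=\CC$. The coefficients $\lambda$, $\tau(x)$ and $\gamma$ are complex numbers, and the congruences hold in $N_\pi$ modulo $\CC\unit$. Moreover, $S$ has degree two exactly when $N_\pi$ is a spin factor.
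\end{lemma}

\begin{proof}
Non-zero ideals of $S$ are weak$^*$-dense in $N_\pi$, so $S$ is prime. It is non-degenerate and not associative. The last assertion follows from (R2) and \eqref{nonzero}.

We claim that if $\delta\in C$, $0\ne u\in S$ and $v=\delta u\in S$, then $\delta\in\CC$. We have $E(u)\circ F(v)=E(v)\circ F(u)$ for all elementary operators $E,F$ on $S$. By separate weak$^*$-continuity, the same holds for all elementary operators on $N_\pi$. Fix a minimal projection $e\in N_\pi$, and define functionals $\varphi_E$ by $U_eE(a)=\varphi_E(a)e$. Their common kernel is a weak$^*$-closed ideal not containing $e$, so they separate the points of $N_\pi$. Using the operators $U_eE$ and $U_eF$ we get $\varphi_E(u)\varphi_F(v)=\varphi_E(v)\varphi_F(u)$. Hence $v=tu$ with $t\in\CC$, and $\delta=t$.

By \eqref{nonzero}, the claim can be applied successively to \eqref{rec lambda} (unless $\lambda=0$ by convention), \eqref{rec tau} and \eqref{rec gamma}. The remainders in the congruences then belong to $S\cap C\unit$. So they are central in $S$, and hence scalars in $N_\pi$.
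\end{proof}

Fix a set $\Omega$ of non-quadratic representations of $\fJ$, one for each possible kernel. Let $\mathcal N$ be the $\ell^\infty$-sum of the factors $N_\pi$ with $\pi\in\Omega$, and let $\Pi:\fJ\to\mathcal N$ be the natural map. It is isometric on $K$, and we identify $K$ with $\Pi(K)$. By \eqref{nonzero}, no $\pi\in\Omega$ vanishes on $K$, so $\pi|_K$ is a representation of $K$. Put
$$\cZ=\{\delta\in\ell^\infty(\Omega):\delta K\subseteq K\}.$$
This is a unital C$^*$-subalgebra of $\ell^\infty(\Omega)$. Its elements act on $K$ as elements of the \emph{centroid}, that is, they commute with all multiplications. If $K$ is unital, then $\cZ=Z(K)$. We shall use the following test:
\begin{equation}\label{test}
\begin{gathered}
\hbox{$\delta\in\ell^\infty(\Omega)$ lies in $\cZ$ if for each $\pi\in\Omega$}\\
\hbox{there is $k\in K$ with $\pi(k)\ne0$ and $\delta k\in K$.}
\end{gathered}
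\end{equation}
Indeed, $\{k\in K:\delta k\in K\}$ is a closed ideal of $\fJ$, and it then equals $K$ by (R1).\smallskip

Let $\fM$ be any Jordan algebra and $\Phi:\fM\to\fJ$ an additive surjection satisfying \eqref{weak}. For every representation $\pi$ with $\dim N_\pi>1$, Lemma~\ref{l complex} provides $\lambda_\pi\in\CC$ and an additive map $\tau_\pi:\fM\to\CC$ with
\begin{equation}\label{fibre}
\pi\Phi(x\circ y)\equiv\lambda_\pi\,\pi\Phi(x)\circ\pi\Phi(y)+\tau_\pi(x)\pi\Phi(y)+\tau_\pi(y)\pi\Phi(x).
\end{equation}
Here $\lambda_\pi=0$ if $N_\pi$ is a spin factor. We write
$$J_\pi=\lambda_\pi\pi\Phi+\tau_\pi\unit,\qquad\lambda=(\lambda_\pi)_{\pi\in\Omega},\qquad\tau(x)=(\tau_\pi(x))_{\pi\in\Omega}.$$
By Lemma~\ref{l hom}, $J_\pi$ is a homomorphism if $\lambda_\pi\ne0$. The next result requires no continuity of $\Phi$, because the uniform boundedness principle is applied in the target.

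\begin{proposition}\label{p bounded}
The families $\lambda$ and $\tau(x)$ belong to $\cZ$. Consequently, $J=\lambda\Pi\Phi+\tau\unit$ maps $\fM$ into $\mathcal N$, and $J(\fM)\circ K\subseteq K$.
\end{proposition}

\begin{proof}
Let $u=\Phi(x)$ and $c_1,\dots,c_4\in\fJ$. By \eqref{rec lambda},
$$\lambda_\pi\,\pi\bigl(w(u;c_1,\dots,c_4)\bigr)=\pi\bigl(W_{E,F}(\Phi(x^2),u)\bigr),$$
and the right-hand side is bounded as $\pi$ varies. Let $\check w$ be the full linearization of $w$. Since $\Phi$ is onto, the continuous multilinear maps $\lambda_\pi\pi\check w$, $\pi\in\Omega$, are pointwise bounded on $\fJ^7$. So they are uniformly bounded. By (R5), (R2) and \eqref{nonzero}, the norm of $\pi\check w$ is at least the norm of $\check w$ on $S_3(\CC)$, which is a positive constant. Thus $\lambda$ is bounded.

Fix $x$ and put $Y_\pi=\CC\unit+\CC\pi\Phi(x)$. For $u=\Phi(y)$, \eqref{fibre} gives
$$|\tau_\pi(x)|\dist(\pi(u),Y_\pi)\le\|\Phi(x\circ y)\|+\|\lambda\|_\infty\|\Phi(x)\|\,\|u\| .$$
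The left-hand side is a seminorm in $u$, of norm $|\tau_\pi(x)|$ by (R5). The uniform boundedness principle shows that $\tau(x)$ is bounded.

Now take $E=[\cdot,c_1,c_2]$ and $F=[\cdot,c_3,c_4]$ with $c_i\in K$. The right-hand side of \eqref{rec lambda} then belongs to $K$. Since $\pi(K)$ is weak$^*$-dense in $N_\pi$, \eqref{nonzero} and \eqref{test} give $\lambda\in\cZ$. It follows that the right-hand side of \eqref{rec tau} belongs to $K$ too, and $\tau(x)\in\cZ$ in the same way.
\end{proof}

\begin{theorem}\label{t JB target}
Let $\fM$ be a unital Jordan algebra without quadratic quotients, let $\fJ$ be an arbitrary JB$^*$-algebra, and let $\Phi:\fM\to\fJ$ be an additive surjection satisfying \eqref{weak}. Then $K(\fJ)$ is zero or unital, and $\fJ=\fJ_0\oplus K(\fJ)$ for an associative ideal $\fJ_0$. There are a unique invertible central element $z_0$ of $K(\fJ)$, a unique surjective homomorphism $J:\fM\to K(\fJ)$ and a unique additive map $\beta:\fM\to Z(\fJ)$ such that $\Phi=z_0\circ J+\beta$.
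\end{theorem}

\begin{proof}
By Lemma~\ref{l quadratic}, $\lambda_\pi\neq0$ whenever $\dim N_\pi>1$. Hence $\fJ$ has no spin representations, so $K$ contains all associators of $\fJ$. We may assume that $K\ne0$. The map $J:\fM\to\mathcal N$ is a homomorphism, and $J^{-1}(K)$ is an ideal of $\fM$ by Proposition~\ref{p bounded}. This ideal contains all associators, because
$$J([x,y,z])=\lambda^3[\Phi(x),\Phi(y),\Phi(z)]\in K .$$
So $J(\fM)\subseteq K$ by Lemma~\ref{l ideals}(i).

As $J_\pi(\fM)+\CC\unit\supseteq\pi(\fJ)$, the element $J_\pi(\unit)$ is a non-zero central idempotent of $N_\pi$, and so equals $\unit$. Thus $p=J(\unit)$ is a unit for $K$. It is therefore a central projection of $\fJ$, and the complementary ideal $\fJ_0\cong\fJ/K$ is associative. Since $K$ has no one-dimensional representations, it has no associative quotients. Apply Theorem~\ref{t algebraic} to $p\circ\Phi$, and add $\Phi-p\circ\Phi$ to the centre-valued term.
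\end{proof}

\section{Preservers between arbitrary JB$^*$-algebras}\label{s arbitrary}

From now on $\fM$ and $\fJ$ are arbitrary JB$^*$-algebras, and we keep the notation of Section~\ref{s target}. We treat linear surjections and additive bijections together. An additive surjection $\Phi:\fM\to\fJ$ satisfying \eqref{weak} will be called \emph{tame} if the following hold.
\begin{enumerate}[(T1)]
\item For every representation $\pi$ of $\fJ$ with $\dim N_\pi>1$ there is an automorphism $\sigma_\pi$ of the field $\CC$ such that $\pi\Phi(\zeta x)\equiv\sigma_\pi(\zeta)\pi\Phi(x)$ for all $\zeta\in\CC$, $x\in\fM$.
\item The family $\sigma(\zeta)=(\sigma_\pi(\zeta))_{\pi\in\Omega}$ lies in $\cZ$, and $\omega\circ\sigma$ is an automorphism of $\CC$ for every character $\omega$ of $\cZ$.
\end{enumerate}
Linear maps are tame, with $\sigma_\pi$ the identity.

Operator commutativity makes sense for classes in the Banach space $\overline\fJ=\fJ/Z(\fJ)$. Let $\Gamma(\fJ)$ be the set of additive maps $T:\overline\fJ\to\overline\fJ$ such that $T(u)$ operator commutes with $u$ for every $u$. The idea of transporting such maps by $\Phi$ is due to Bre\v{s}ar and Miers \cite{BrMi}, who used multiplications by central elements (see also \cite[Lemma 8.3]{EPV}).

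\begin{lemma}\label{l tame}
Let $\Phi:\fM\to\fJ$ be an additive bijection preserving operator commutativity in both directions. Then $\Phi$ induces a bijection $\overline\Phi:\overline\fM\to\overline\fJ$, the map $\alpha(T)=\overline\Phi\,T\,\overline\Phi^{-1}$ is a ring isomorphism from $\Gamma(\fM)$ onto $\Gamma(\fJ)$, and $\Phi$ is tame.
\end{lemma}

\begin{proof}
Clearly $\Phi(Z(\fM))=Z(\fJ)$, and $\alpha$ is a bijection preserving sums and composition. We may assume that the algebras are not associative. The representations with $\dim N_\pi>1$ induce a separating family of non-zero continuous linear maps $\overline\pi:\overline\fJ\to N_\pi/\CC\unit$. Every additive map on $\overline\fJ$ lifts to $\fJ$. So by Lemma~\ref{l complex}, $T\in\Gamma(\fJ)$ if, and only if, there are complex numbers $\gamma_\pi(T)$ with $\overline\pi T=\gamma_\pi(T)\overline\pi$ for all such $\pi$. Any such $T$ is linear, and it is bounded by the closed graph theorem. Thus $\Gamma(\fJ)$ is a closed, commutative, unital algebra of operators on $\overline\fJ$, and each $\gamma_\pi$ is a character of it. By \eqref{rec gamma} and \eqref{test}, $\gamma(T)=(\gamma_\pi(T))_{\pi\in\Omega}$ belongs to $\cZ$.

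Let $\chi$ be any character of $\Gamma(\fJ)$. Then $\chi\alpha$ is a ring homomorphism from the Banach algebra $\Gamma(\fM)$ onto $\CC$. Its kernel is a maximal ideal, so it is complemented by $\CC\,\mathrm{id}$. Therefore $\zeta\mapsto\chi\alpha(\zeta\,\mathrm{id})$ is an automorphism of $\CC$. Taking $\chi=\gamma_\pi$ gives (T1), and taking $\chi=\omega\circ\gamma$ gives (T2).
\end{proof}

\begin{lemma}\label{l spin}
Let $\Phi$ be tame, and let $\pi$ be a representation of $\fJ$ with $\dim N_\pi>1$.
\begin{enumerate}[\rm(i)]
\item $J_\pi(\zeta x)=\sigma_\pi(\zeta)J_\pi(x)$ for all $\zeta\in\CC$, $x\in\fM$.
\item If $\lambda_\pi=0$, there is a representation $\rho$ of $\fM$ onto a spin factor such that $J_\pi(\ker\rho)=0$, and such that $\rho(x)\in\CC\unit$ implies $\pi\Phi(x)\in\CC\unit$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (T1), $d=J_\pi(\zeta x)-\sigma_\pi(\zeta)J_\pi(x)$ is a scalar. We can write \eqref{fibre} as
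$$\pi\Phi(x\circ y)\equiv J_\pi(x)\circ\pi\Phi(y)+\tau_\pi(y)\pi\Phi(x).$$
Comparing this formula for $\zeta x$ and for $x$ gives $d\circ\pi(\fJ)\subseteq\CC\unit$. So $d=0$.

(ii) Here $J_\pi=\tau_\pi\unit$, so $t=\sigma_\pi^{-1}\tau_\pi$ is a linear functional. Twist the scalar multiplication of $U=N_\pi/\CC\unit$ by $\sigma_\pi$. Then $\pi\Phi$ induces a linear map $f:\fM\to U$, of rank at least $2$, with $f(x\circ y)=t(x)f(y)+t(y)f(x)$. Lemma~\ref{l quadratic} provides a linear homomorphism $\theta:\fM\to\CC\unit\oplus V$. The two numbers $t(x)\pm\sqrt{g(x,x)}$ lie in the spectrum of $\theta(x)$, and hence in the spectrum of $x$ in the unitization of $\fM$. So $|t(x)|\le\|x\|$, and
$$P=\ker\theta=\{x\in\fM:t(x)=0,\ t(x\circ\fM)=0\}$$
is a closed ideal. It is spanned by its squares, and $f(x^2)=2t(x)f(x)=0$ for $x\in P$. Thus $f(P)=0$ and $\dim\fM/P\ge2$.

If $\unit\notin\theta(\fM)$, the unitization of $\fM/P$ is isomorphic to $\theta(\fM)+\CC\unit$. By (R4) it is a spin factor, which is impossible because it is not simple. So $\unit=\theta(x_0)$ for some $x_0$. Then $t(x_0)=1$ and $x_0^2-x_0\in P$, whence $f(x_0)=f(x_0^2)=2f(x_0)$ and $f(x_0)=0$. It follows that $\dim\fM/P\ge3$, and $\fM/P$ is a spin factor by (R4). The quotient map $\rho$ has the required properties.
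\end{proof}

\begin{proposition}\label{p K to K}
If $\Phi$ is tame, then $J$ restricts to a homomorphism from $K(\fM)$ into $K(\fJ)$. For $x\in K(\fM)$ and every representation $\pi$ with $\lambda_\pi=0$, we have $J_\pi(x)=0$ and $\pi\Phi(x)\in\CC\unit$.
\end{proposition}

\begin{proof}
The second assertion follows from Lemma~\ref{l spin}(ii). Together with Lemma~\ref{l hom}, it shows that $J$ is a homomorphism on $K(\fM)$.

Let $\mathcal A$ be the closed linear span of $\cZ\unit$ and $\cZ\Pi(\fJ)$ in $\mathcal N$. It is a unital JB$^*$-algebra which contains $J(\fM)$ and has $K$ as a closed ideal. Let $x\in K(\fM)$. Then $\Phi(x)$ is a scalar in every quadratic representation, so $[\Phi(x),\fJ,\fJ]\subseteq K$. Hence $[J(x),\mathcal A,\mathcal A]\subseteq K$, that is, $J(x)+K$ lies in the commutative C$^*$-algebra $Z(\mathcal A/K)$.

For a character $\omega$ of this algebra, $\chi(x)=\omega(J(x)+K)$ defines a ring homomorphism $K(\fM)\to\CC$. By Lemma~\ref{l spin}(i) and (T2), $\chi$ is semilinear with respect to an automorphism of $\CC$. Composing $\chi$ with the inverse automorphism gives a multiplicative linear functional on $K(\fM)$. This functional is zero, since otherwise it would be a one-dimensional representation. As $\omega$ is arbitrary, $J(x)\in K$.
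\end{proof}

We can now describe all surjective linear preservers.

\begin{theorem}\label{t linear}
Let $\Phi:\fM\to\fJ$ be a linear surjection between arbitrary JB$^*$-algebras. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\Phi$ preserves operator commutativity.
\item $[\Phi(x^2),\fJ,\Phi(x)]=0$ for all $x\in\fM$.
\item For every representation $\pi$ of $\fJ$ with $\dim N_\pi>1$, one of the following holds. Either $\pi\Phi\equiv cH$ for a non-zero $c\in\CC$ and a linear homomorphism $H:\fM\to N_\pi$, or there is a representation $\rho$ of $\fM$ onto a spin factor such that $\rho(x)\in\CC\unit$ implies $\pi\Phi(x)\in\CC\unit$.
\end{enumerate}
If they hold, there are a direct summand $K'$ of $K(\fJ)$, a continuous linear homomorphism $J$ from $K(\fM)$ onto $K'$, an invertible element $z_0$ of the centroid of $K'$, and a linear map $\beta:K(\fM)\to Z(\fJ)$ such that
$$\Phi(x)=z_0J(x)+\beta(x)\quad\hbox{for all }x\in K(\fM).$$
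If $\fM$ has no spin representations, then $K'=K(\fJ)$.
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is clear, and (b)$\Rightarrow$(c) follows from Lemmas~\ref{l hom} and \ref{l spin}. Assume (c), and let $x,y$ operator commute. In the first alternative $[H(x),H(\fM),H(y)]=0$ and $\pi(\fJ)\subseteq H(\fM)+\CC\unit$. In the second, $\pi\Phi(x)$ and $\pi\Phi(y)$ are linearly dependent modulo $\CC\unit$, by (R4). Either way $\pi([\Phi(x),\fJ,\Phi(y)])=0$, which proves (a).

Now assume these conditions, and let $\Omega'=\{\pi\in\Omega:\lambda_\pi\ne0\}$. By Lemma~\ref{l spin}, $\Omega'=\Omega$ if $\fM$ has no spin representations.\smallskip

\emph{First step: $\lambda$ is bounded away from zero on $\Omega'$.} Let $\pi\in\Omega'$. Then $J_\pi$ extends to a unital linear homomorphism from the unitization of $\fM$ onto the JB$^*$-algebra $\pi(\fJ)+\CC\unit$. A linear homomorphism from a Jordan--Banach algebra onto a semisimple one is continuous \cite{Au}, so $J_\pi$ is continuous. The quotient of the unitization by the kernel is a JB$^*$-algebra of dimension greater than one. It therefore contains a self-adjoint element of norm one whose spectrum contains $1$ and $-1$. Lifting this element, we find $x\in\fM$ and $s\in\CC$ with $\|x\|\le4$ such that the spectrum of $J_\pi(x)+s\unit$ contains $1$ and $-1$. Hence $\dist(J_\pi(x),\CC\unit)\geq1$. The continuous seminorms
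$$y\mapsto|\lambda_\pi|^{-1}\dist(J_\pi(y),\CC\unit)=\dist(\pi\Phi(y),\CC\unit)\qquad(\pi\in\Omega')$$
are bounded at each $y$ by $\|\Phi(y)\|$, and their norms are at least $|\lambda_\pi|^{-1}/4$. The claim follows from the uniform boundedness principle.

By functional calculus, $\cZ$ contains the characteristic function $e$ of $\Omega'$, and the function $z_0$ which equals $\lambda^{-1}$ on $\Omega'$ and $0$ elsewhere. Put $K'=eK$. By Proposition~\ref{p K to K}, $J(K(\fM))\subseteq K'$. For $x\in K(\fM)$, the element $\beta(x)=\Phi(x)-z_0J(x)$ of $\fJ$ is a scalar in every quadratic representation and in every $\pi\in\Omega$. So it is central.\smallskip

\emph{Second step: $J(K(\fM))$ is closed.} The restriction of $J$ to $K(\fM)$ is continuous by the closed graph theorem. Let $J_0$ be the induced injective homomorphism on the quotient of $K(\fM)$ by its kernel. Every algebra norm on a commutative C$^*$-algebra dominates the C$^*$-norm \cite{Ka}, so $\|J_0(h)\|\ge\|h\|$ for self-adjoint $h$. For arbitrary $x$ we obtain
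$$\|x\|^2\le4\|x\circ x^*\|\le4\|J_0(x\circ x^*)\|\le4\|J_0\|\,\|J_0(x)\|\,\|x\| .$$
Thus $J_0$ is bounded below.\smallskip

\emph{Third step: $J(K(\fM))=K'$.} By (R1) and \eqref{nonzero}, the elements
\begin{equation}\label{generators}
M_{a_1}\cdots M_{a_r}\,w(u;c_1,c_2,c_3,c_4)\qquad(r\geq0,\ a_j\in\fJ,\ u,c_i\in K')
\end{equation}
span a dense subspace of $K'$. The map $eJ$ is a homomorphism on all of $\fM$, and it agrees with $J$ on $K(\fM)$. If $a=\Phi(y)$, then $e\Pi(a)=z_0\,eJ(y)-z_0\tau(y)\unit$. Substitute these expressions for the $a_j$, expand, and move the factors from $\cZ$ into $c_1$. We see that \eqref{generators} is a sum of terms
$$M_{eJ(y_1)}\cdots M_{eJ(y_s)}\,w(u;c_1',c_2,c_3,c_4),\qquad c_1'\in K'.$$
Each $k\in K'$ differs from an element of $eJ(\fM)$ by a central element of $\mathcal N$. Indeed, if $\Phi(y)=z_0k$, then $eJ(y)=k+e\tau(y)\unit$. So each of the above terms is the image under $eJ$ of an element of the ideal of $\fM$ generated by the values of $w$. That ideal is contained in $K(\fM)$. Hence $J(K(\fM))$ is dense in $K'$, and it is closed by the second step.
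\end{proof}

Our next result is the version of \cite[Theorem 8.6]{EPV} with no assumption on the JB$^*$-algebras and no linearity.

\begin{theorem}\label{t additive}
Let $\fM$ and $\fJ$ be arbitrary JB$^*$-algebras, and let $\Phi:\fM\to\fJ$ be an additive bijection preserving operator commutativity in both directions. Then there are a Jordan ring isomorphism $J:K(\fM)\to K(\fJ)$, an invertible element $z_0$ of the centroid of $K(\fJ)$, and an additive map $\beta:K(\fM)\to Z(\fJ)$ such that
$$\Phi(x)=z_0J(x)+\beta(x)\quad\hbox{for all }x\in K(\fM).$$
If $\Phi$ is linear, so are $J$ and $\beta$.
\end{theorem}

\begin{proof}
Both $\Phi$ and $\Phi^{-1}$ are tame, by Lemma~\ref{l tame}. Proposition~\ref{p K to K} gives the corresponding homomorphisms $J:K(\fM)\to K(\fJ)$ and $J':K(\fJ)\to K(\fM)$.\smallskip

\emph{First step: $\lambda_\pi\ne0$ for all $\pi\in\Omega$.} Let $D(\fM)$ be the set of elements of $\fM$ which are scalars in every spin representation, and define $D(\fJ)$ likewise. By Lemma~\ref{l spin}(ii), $\pi\Phi(D(\fM))\subseteq\CC\unit$ whenever $\lambda_\pi=0$. In particular $\Phi(D(\fM))\subseteq D(\fJ)$, and equality holds by symmetry. Since $D(\fJ)\supseteq K$ and $\pi(K)\not\subseteq\CC\unit$ for $\pi\in\Omega$, the claim follows.\smallskip

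\emph{Second step: $J$ and $J'$ are injective.} Suppose that $x\in K(\fM)$ and $J(x)=0$. By the first step and Proposition~\ref{p K to K}, $\Phi(x)$ is a scalar in every $\pi\in\Omega$ and in every quadratic representation. So $\Phi(x)$ is central, and hence so is $x$. Thus $\ker J$ is a central ideal of $K(\fM)$. No representation of $K(\fM)$ is one-dimensional, so all of them vanish on such an ideal, and $\ker J=0$. The same argument applies to $J'$.\smallskip

\emph{Third step: $G=JJ'$ is the identity of $K$.} Let $u\in K$. In each representation from a separating family for $\fM$, the image of $J'(u)$ is zero or is congruent to a multiple of the image of $\Phi^{-1}(u)$. So these two elements operator commute, and therefore $\Phi(J'(u))$ operator commutes with $u$. For $\pi\in\Omega$ we have $\pi G(u)\equiv\lambda_\pi\pi\Phi(J'(u))$, so $\pi G(u)$ operator commutes with $\pi(u)$. Corollary~\ref{c linear} and Lemma~\ref{l complex}, applied to the representation $\pi|_K$, give
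$$\pi G(u)=\gamma_\pi\pi(u)+b_\pi(u)\unit\qquad(u\in K),$$
with $\gamma_\pi\in\CC$ and $b_\pi$ additive. From $G(u^2)=G(u)^2$ we get
$$(\gamma_\pi-\gamma_\pi^2)\pi(u)^2\equiv2\gamma_\pi b_\pi(u)\pi(u).$$
As $\pi$ is not quadratic, $\gamma_\pi\in\{0,1\}$. If $\gamma_\pi=1$, then $b_\pi$ vanishes outside the proper subgroup $\{u:\pi(u)\in\CC\unit\}$, so $b_\pi=0$ and $\pi G=\pi$. If $\gamma_\pi=0$, then $\pi G$ is a scalar-valued homomorphism, and it annihilates associators.

Take $u,v,v'\in K$, and put $a=[u,v,v']-G([u,v,v'])$, which is a difference of two associators. If $\gamma_\pi=1$, then $\pi G(a)=\pi(a)=0$. If $\gamma_\pi=0$, then $\pi G(a)=0$ as well. Hence $G(a)=0$, and $a=0$ by the second step. So $\gamma_\pi=0$ would force $\pi([K,K,K])=0$, which is false. Thus $\gamma_\pi=1$ for all $\pi\in\Omega$, and $G$ is the identity. In particular, $J$ is bijective.\smallskip

\emph{Fourth step: $\lambda$ is invertible in $\cZ$.} Every $k\in K$ has the form $J(x)$, and then
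$$|\lambda_\pi|^{-1}\dist(\pi(k),\CC\unit)=\dist(\pi\Phi(x),\CC\unit)\le\|\Phi(x)\|\qquad(\pi\in\Omega).$$
By (R5) for $K$ and the uniform boundedness principle, $z_0=\lambda^{-1}$ is bounded. So it belongs to the C$^*$-algebra $\cZ$. As in the proof of Theorem~\ref{t linear}, $\beta=\Phi-z_0J$ maps $K(\fM)$ into $Z(\fJ)$. The assertion on linearity follows from Lemma~\ref{l spin}(i).
\end{proof}

For JBW$^*$-algebras the summands of type $I_2$ can be described as well. Recall that $\overline\fM=\overline{\fM_2}\oplus\overline{\fM_3}$, and that $\overline{\fM_2}$ is a module over $Z(\fM_2)$.

\begin{theorem}\label{t JBW}
Let $\fM$ and $\fJ$ be arbitrary JBW$^*$-algebras. An additive bijection $\Phi:\fM\to\fJ$ preserves operator commutativity in both directions if, and only if, $\Phi(Z(\fM))=Z(\fJ)$ and
$$\overline\Phi(\overline{x_2}+\overline{x_3})=L(\overline{x_2})+\overline{z_0\circ J(x_3)}\qquad(x_2\in\fM_2,\ x_3\in\fM_3).$$
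Here $J:\fM_3\to\fJ_3$ is a Jordan ring isomorphism, $z_0$ is an invertible element of $Z(\fJ_3)$, and $L:\overline{\fM_2}\to\overline{\fJ_2}$ is an additive bijection which is semilinear with respect to a ring isomorphism from $Z(\fM_2)$ onto $Z(\fJ_2)$.
\end{theorem}

\begin{proof}
Suppose that $\Phi$ preserves operator commutativity in both directions. Theorem~\ref{t additive} gives $J$ and $z_0$, and shows that $\overline\Phi(\overline{\fM_3})=\overline{\fJ_3}$. By Theorem~\ref{t traces}(i), $\Gamma(\fJ)$ is $Z(\fJ_2\oplus\fJ_3)$ acting by multiplication, and similarly for $\fM$. The isomorphism $\alpha$ of Lemma~\ref{l tame} sends the unit of $\fM_3$ to an idempotent of $\Gamma(\fJ)$ with range $\overline{\fJ_3}$, that is, to the unit of $\fJ_3$. So it sends the unit of $\fM_2$ to the unit of $\fJ_2$, and $Z(\fM_2)$ onto $Z(\fJ_2)$. Hence $\overline\Phi$ restricts to an $\alpha$-semilinear bijection $L:\overline{\fM_2}\to\overline{\fJ_2}$.

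For the converse, note that operator commutativity can be checked on each summand. It suffices to express it, in an algebra $Z\oplus V$ of type $I_2$ with centre $Z$, in terms of the $Z$-module $V$ alone. We claim that $v,v'\in V$ operator commute if, and only if, $a\circ v=b\circ v'$ for some $a,b\in Z$ having no non-zero common annihilator in $Z$.

Given such $a$ and $b$, every associator $d=[v,c,v']$ lies in $V$ and is annihilated by $a$ and by $b$. The same is then true of $d\circ d^*\in Z$, so $d=0$. Conversely, suppose that $v$ and $v'$ operator commute. Let $b=v\circ v^*$, and let $s\in Z$ be its support projection, so that $s\circ v=v$. The equality $[v,v^*,v']=0$ reads $b\circ v'=(v^*\circ v')\circ v$. Thus $a=v^*\circ v'+\unit-s$ satisfies $a\circ v=b\circ v'$. If $z\in Z$ annihilates $a$ and $b$, then $z\circ s=0$, and so $z=z\circ a=0$.
\end{proof}

\begin{remark}\label{r optimal 2}
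We close with some examples which delimit the last three theorems.

(1) The standard form does not extend beyond $K(\fM)$. The linear bijection of $S_2(\CC)$ which fixes the diagonal matrices and doubles $s_{12}$ preserves operator commutativity in both directions. It is not standard, because a standard bijection multiplies the form $\operatorname{tr}(xy)$ on traceless matrices by a constant. The example in \cite[Remark 8.7]{EPV} should be amended along these lines, since a surjective preserver must send $\unit$ to a central element.

(2) The centroid cannot be replaced by the centre. Let $\mathcal K$ be the algebra of compact operators on $\ell^2$. On the unitization of $\mathcal K\oplus\mathcal K$, whose centre is $\CC\unit$, consider the unital map extending $(k_1,k_2)\mapsto(k_1,2k_2)$. It preserves operator commutativity in both directions, and $z_0=(1,2)$. Compare \cite[Example 4.2]{BEPV}.

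(3) In Theorems~\ref{t algebraic} and \ref{t linear}, $J$ need not be injective even if $\Phi$ is bijective; this phenomenon is known for von Neumann algebras (see \cite[Section 3]{BEPV}). Let $\fM=\fJ=\ell^\infty(M_3(\CC))$, write $x_n^0$ for the traceless part of $x_n$, and choose a linear bijection $\kappa:M_3(\CC)\oplus\ell^\infty\to Z(\fJ)$. Then
$$\Phi(x)=(x_2^0,x_3^0,\dots)+\kappa(x_1,\operatorname{tr}x_2,\operatorname{tr}x_3,\dots)$$
is a bijective preserver, and $J$ is the backward shift.

(4) Linearity is needed in Theorem~\ref{t linear}. By prescribing its values on a transcendence basis, we obtain a surjective derivation $\delta:\CC\to M_3(\CC)$. It satisfies \eqref{weak}, because $\delta(x^2)=2x\delta(x)$, but it does not preserve operator commutativity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} E.M. Alfsen, F.W. Shultz, \emph{Geometry of State Spaces of Operator Algebras}, Birkh\"auser, Boston, 2003.

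\bibitem{Au} B. Aupetit, The uniqueness of the complete norm topology in Banach algebras and Banach Jordan algebras, \emph{J. Funct. Anal.} \textbf{47} (1982), 1--6.

\bibitem{BaMa} R. Banning, M. Mathieu, Commutativity preserving mappings on semiprime rings, \emph{Comm. Algebra} \textbf{25} (1997), 247--265.

\bibitem{BF} T.J. Barton, Y. Friedman, Bounded derivations of JB$^*$-triples, \emph{Quart. J. Math. Oxford} \textbf{41} (1990), 255--268.

\bibitem{BCV} M. Bre\v{s}ar, M. Cabrera, A.R. Villena, Functional identities in Jordan algebras: associating maps, \emph{Comm. Algebra} \textbf{30} (2002), 5241--5252.

\bibitem{BCM} M. Bre\v{s}ar, M.A. Chebotar, W.S. Martindale 3rd, \emph{Functional Identities}, Birkh\"auser, Basel, 2007.

\bibitem{BEV} M. Bre\v{s}ar, D. Eremita, A.R. Villena, Functional identities in Jordan algebras: associating traces, \emph{Comm. Algebra} \textbf{31} (2003), 1207--1234.

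\bibitem{BEPV} M. Bre\v{s}ar, G.M. Escolano, A.M. Peralta, A.R. Villena, Commutativity preserving mappings in Banach algebras, arXiv:2605.07666.

\bibitem{BrMi} M. Bre\v{s}ar, C.R. Miers, Commutativity preserving mappings of von Neumann algebras, \emph{Canad. J. Math.} \textbf{45} (1993), 695--708.

\bibitem{BS} M. Bre\v{s}ar, \v{S}. \v{S}penko, Functional identities of one variable, arXiv:1307.2260.

\bibitem{CR} M. Cabrera Garc\'{\i}a, \'A. Rodr\'{\i}guez Palacios, \emph{Non-Associative Normed Algebras}, Vols. 1 and 2, Cambridge University Press, 2014 and 2018.

\bibitem{EPV} G.M. Escolano, A.M. Peralta, A.R. Villena, Preservers of operator commutativity, arXiv:2409.06799.

\bibitem{HOS} H. Hanche-Olsen, E. St{\o}rmer, \emph{Jordan Operator Algebras}, Pitman, Boston, 1984.

\bibitem{He} I.N. Herstein, \emph{Topics in Ring Theory}, University of Chicago Press, 1969.

\bibitem{Ja} N. Jacobson, \emph{Structure and Representations of Jordan Algebras}, Amer. Math. Soc., Providence, 1968.

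\bibitem{Ka} I. Kaplansky, Normed algebras, \emph{Duke Math. J.} \textbf{16} (1949), 399--418.

\bibitem{Ko} B. Kostant, Lie group representations on polynomial rings, \emph{Amer. J. Math.} \textbf{85} (1963), 327--404.

\bibitem{MZ} K. McCrimmon, E. Zel'manov, The structure of strongly prime quadratic Jordan algebras, \emph{Adv. Math.} \textbf{69} (1988), 133--222.

\bibitem{Ro} L.H. Rowen, \emph{Polynomial Identities in Ring Theory}, Academic Press, New York, 1980.

\bibitem{St} P.J. Stacey, Type $I_2$ JBW-algebras, \emph{Quart. J. Math. Oxford} \textbf{33} (1982), 115--127.

\bibitem{Th} A. Thedy, $z$-closed ideals of quadratic Jordan algebras, \emph{Comm. Algebra} \textbf{13} (1985), 2537--2565.

\bibitem{Ze} E.I. Zel'manov, Prime Jordan algebras II, \emph{Siberian Math. J.} \textbf{24} (1983), 73--85.

\end{thebibliography}

\end{document}
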